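# The tower height of an unavoidable pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a pattern $p$, let $f(p,k)$ be the least length at which every word over $k$ letters encounters $p$. For the Zimin patterns, this function is known to be a tower of exponentials. We determine the height of the tower for every pattern. We define the *depth* $h$ of a pattern by a deletion procedure on a directed graph, and prove that, for $2\le h<\infty$, $f(p,k)$ is a tower of exactly $h-2$ exponentials with $k^{\Theta(1)}$ on top. The depth also governs binary words, once the variables are required to be long. For encounters in the abelian sense we obtain a parallel classification: the threshold is $2^{k^{a-2+o(1)}}$, where $a\ge3$ is the abelian depth. For the $n$-th Zimin pattern the abelian threshold is $2^{\Theta(k)^{n-2}}$, uniformly in $n$ and $k$. All lower bounds come from explicit words. Finally, it is NP-hard to distinguish patterns of depth at most five from patterns that are avoidable in the abelian sense.

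## 1 Introduction

A word $w$ *encounters* a pattern $p$ if the variables of $p$ can be replaced by non-empty words, equal variables by equal words, so that the result is an infix of $w$. Otherwise $w$ *avoids* $p$. We write $f(p,k)$ for the least $\ell$ such that all words of length $\ell$ over $k$ letters encounter $p$, and $f(p,k)=\infty$ if there is no such $\ell$. The pattern is *unavoidable* if $f(p,k)$ is finite for all $k$.

Unavoidable patterns were characterized by Zimin [15] and by Bean, Ehrenfeucht and McNulty [2]. Put $Z_1=x_1$ and $Z_{n+1}=Z_nx_{n+1}Z_n$. A pattern with $n$ variables is unavoidable exactly when $Z_n$ encounters it.

Work on the size of $f$ has concentrated on the patterns $Z_n$. Cooper and Rorabaugh [5] gave a tower-type upper bound, which Rytter and Shur [11] refined. Carayol and Göller [3] and Conlon, Fox and Sudakov [4] independently proved tower-type lower bounds, even over two letters. Gruznov [9] recently computed $f(Z_4,2)=18615$. For large alphabets the height of the tower is known exactly.

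**Theorem 1** (Conlon/Fox/Sudakov [4]). *For fixed $n\ge3$, the number $f(Z_n,k)$ is obtained by applying $x\mapsto k^x$ exactly $n-2$ times to $(1+o(1))k$.*

Much less is known about other patterns. If $Z_r$ encounters $p$, then $f(p,k)\le f(Z_r,k)$. In the other direction, Tao [14] gave first-moment lower bounds, which for a fixed pattern are polynomial in $k$. Neither bound describes the truth in general. The pattern $x_1\cdots x_m\,y\,x_1\cdots x_m$ requires $r>\log m$, and yet its function $f$ is polynomial in $k$. The pattern $xyzxy$ also has polynomial growth, whereas $xyzyx$, as we shall see, has exponential growth. This leads to the question:

> Given an arbitrary unavoidable pattern, how fast does $f(p,k)$ grow, and how can the answer be read off from $p$?

**Our contributions.** Regard each variable of $p$ as a directed edge, and glue the head of $x$ to the tail of $y$ whenever $xy$ is an infix of $p$. In one step we may erase from $p$ any set of variables that contains no directed cycle. The graph is then rebuilt from the shorter pattern. The *depth* $h(p)$ is the least number of steps needed to erase everything.

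Write $E_0(x)=x$ and $E_{j+1}(x)=2^{E_j(x)}$. Logarithms are to base two. Our main result is the following.

**Theorem 2.** *Let $p$ be a pattern with $n$ variables and depth $h\ge 2$, and let $k\ge 32n\log(4n)$. If $h$ is finite, then*
$$E_{h-2}\!\left(\frac{k}{32n}\right)\ \le\ f(p,k)\ \le\ E_{h-2}\!\left(k^{8n}\right).$$
*If $h=\infty$, then $f(p,k)=\infty$.*

The patterns of depth one are those without a repeated variable, and for them $f(p,k)=|p|$. So Theorem 2 covers every non-trivial pattern. It shows that no growth rate occurs between consecutive levels of the tower hierarchy. For instance, $f(p,k)$ is either bounded by a polynomial in $k$ or is at least $2^{\Omega(k)}$.

The depth is also visible over a fixed alphabet. Let $f_L(p,k)$ be defined like $f(p,k)$, except that each variable must be replaced by a word of length at least $L$.

**Theorem 3.** *Fix $k\ge2$ and a pattern $p$ of finite depth $h\ge2$. Then $f_L(p,k)=E_{h-1}(\Theta(L))$ as $L\to\infty$.*

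We then turn to encounters *in the abelian sense*, where the words replacing equal variables need only be anagrams of each other. Let $g(p,k)$ be the corresponding threshold. A small change in the deletion rule defines the *abelian depth* $a(p)\le h(p)$. Each further step now raises the degree of the exponent by one, instead of adding an exponential.

**Theorem 4.** *Let $p$ be a pattern with $n$ variables and abelian depth $a\ge2$. Put $D=1152(|p|+2)^4$ and let $k\ge2D$. If $a$ is finite, then*
$$(k/D)^{a-2}\ \le\ \log g(p,k)\ \le\ 3n\,(4nk)^{a-2}\log k .$$
*If $a=\infty$, then $g(p,k)=\infty$.*

For the Zimin patterns the constants can be made absolute.

**Theorem 5.** *There is a constant $c>0$ such that for all $n\ge3$ and $k\ge2$,*
$$2^{(ck)^{n-2}}\ \le\ g(Z_n,k)\ \le\ 2^{(7k)^{n-2}}.$$

Previously $g(Z_n,k)$ was known to lie between roughly $k^{2^{n-1}}$ (Tao and Jugé, see [3]) and $2^{(4k)^n(n-1)!}$ [3]. For fixed $n$, the old lower bound is only polynomial in $k$. Carayol and Göller also asked for explicit words giving a doubly-exponential lower bound. Our words do this over all sufficiently large alphabets.

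Our last result concerns the computation of the two depths.

**Theorem 6.** *It is NP-hard to distinguish patterns with $h(p)\le5$ from patterns with $a(p)=\infty$. In particular, unavoidability in the abelian sense is NP-complete.*

**Comparison with earlier work.** Our graph is a quotient of the adjacency graph of a pattern, see [1]. The classical criterion [2, 15] erases *free* sets, in which no edge starts where an edge ends. Allowing all acyclic sets does not change which patterns can be erased. It does change the number of steps, and this is what makes that number equal to the right invariant.

The upper bounds adapt the pigeonhole arguments of [5] and [3]. The words in Section 3 are variants of Stockmeyer's counters [13], which Carayol and Göller [3] brought to this subject. Words whose letters reveal their position modulo a period are a classical tool for avoiding patterns [1, 15]. The lower bound for $Z_n$ in [4] rests on the fact that repeated infixes lie far apart. For a general pattern we use a stronger property, namely that their positions are congruent modulo a large number. For $Z_n$ itself, Theorem 1 is sharper than Theorem 2 at the top of the tower, and the binary bounds of [3, 4] need no restriction on lengths.

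Abelian avoidability of general patterns, and its relation to Zimin patterns, was studied by Currie and Linek [7]. Our abelian construction uses the parabola as a Sidon set, an idea of Erdős and Turán [8].

The complexity of ordinary unavoidability is a question of Currie [6], see also [11]. A proof of NP-completeness is given in a preprint of Sauer [12], which also uses infixes of the form $zwz$ as gadgets. We do not rely on it. The new points of Theorem 6 are the constant depth and the abelian conclusion.

**Organization of the paper.** Section 2 defines the two depths. Theorem 2 is proved in Section 3, and Theorem 3 in Section 4. Section 5 treats the abelian setting, and Section 6 proves Theorem 6. Section 7 lists open questions.

## 2 Preliminaries

Positions in a word are numbered from $0$, and $w[s,e)$ is the infix occupying positions $s,\dots,e-1$. The *Parikh vector* of a word lists how often each letter occurs. We write $u\equiv v$ if $u$ and $v$ have the same Parikh vector.

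Let $p=p_1\cdots p_\ell$ be a pattern. A factorization $w=w_1\cdots w_\ell$ into non-empty words is a *match* of $p$ if $p_i=p_j$ implies $w_i=w_j$. It is an *abelian match* if $p_i=p_j$ implies $w_i\equiv w_j$. When $w$ sits inside a longer word, the interval of positions occupied by $w_i$ is an *occurrence* of the variable $p_i$, and $|w_i|$ is the *length* of that variable. Encountering is transitive, in the ordinary and in the abelian sense.

For a set $F$ of variables, $p\setminus F$ is the pattern obtained by erasing all variables in $F$.

**Definition 7.** For each variable $x$ of $p$ take two symbols $x^-$ and $x^+$. Let $\sim$ be the least equivalence relation with $x^+\sim y^-$ whenever $xy$ is an infix of $p$. The directed multigraph $G(p)$ has the classes of $\sim$ as vertices, and for each variable $x$ an edge from the class of $x^-$ to the class of $x^+$. A set of variables is *acyclic in $p$* if its edges contain no directed cycle. Loops count as cycles.

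A *labelling* of $p$ is a pair of maps $\alpha,\omega$ on its variables such that $\omega(x)=\alpha(y)$ whenever $xy$ is an infix of $p$. Equivalently, it is a function on the vertices of $G(p)$.

**Lemma 8.** *Let $p$ have at most $n$ variables, and let $F$ be a set of variables of $p$.*

1. *$F$ is acyclic if and only if there is an integer labelling with $\alpha(x)<\omega(x)$ for all $x\in F$. The labels can then be taken in $\{0,\dots,n\}$.*
2. *Suppose there is a labelling with values in $\mathbb Z/Q\mathbb Z$ such that, for each $x\in F$, the difference $\omega(x)-\alpha(x)$ is represented by a positive integer less than $Q/n$. Then $F$ is acyclic.*

*Proof.* If $F$ is acyclic, label each vertex by the length of the longest path of $F$-edges ending there. Conversely, a simple directed cycle has at most $n$ edges, and the differences $\omega-\alpha$ along it add up to zero. This is impossible under either hypothesis. ∎

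**Definition 9.** A *step* replaces $p$ by $p\setminus F$, where $F$ is acyclic in $p$. An *abelian step* replaces $p$ by $p\setminus F$, where $F$ is acyclic in $p\setminus N$ for some set $N$ of variables disjoint from $F$. The variables of $N$ are not erased by the step. The *depth* $h(p)$ and the *abelian depth* $a(p)$ are the least numbers of steps and of abelian steps, respectively, that turn $p$ into the empty word. They are $\infty$ if this cannot be done.

Clearly $a(p)\le h(p)$. Each depth, when finite, is at most the number of variables.

An infix $xwx$ gives a closed walk $xw$ in the graph. Hence, with either kind of step, some variable of $w$ must be erased strictly later than $x$. It follows that the patterns of depth one are those without repeated variables. It also follows, by induction, that $h(Z_n)=a(Z_n)=n$.

Moreover, $h(p)\le2$ exactly when the set of repeated variables is acyclic, which can be tested in polynomial time. Thus $xyzxy$ has depth two. In $xyzyx$ the edges $x$ and $y$ form a cycle, and the depth is three.

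The two depths can differ. For the pattern $xyzxyxuxyxzyx$ of [7], every edge is a loop, so $h=\infty$. An abelian step with $F=\{x\}$ and $N=\{z\}$ leads to $yzyuyzy$, so $a\le4$.

## 3 The tower height of a pattern

We first show that the patterns of depth at most $h$ all occur in one explicit pattern, which gives the upper bound. We then construct long words that encounter only patterns of small depth.

### 3.1 Wide Zimin patterns

Fix $m\ge1$ and take distinct variables $y_{j,i}$ for $j\ge1$ and $1\le i\le m$. Define $Y_0=\varepsilon$ and
$$Y_{j+1}=Y_j\,y_{j+1,1}\,Y_j\,y_{j+1,2}\,Y_j\cdots y_{j+1,m}\,Y_j .$$
For $m=1$ these are the Zimin patterns.

**Lemma 10.** *Let $p$ have at most $m$ variables. If $h(p)\le j$, then $Y_j$ encounters $p$. If $a(p)\le j$, then $Y_j$ encounters $p$ in the abelian sense.*

*Proof.* Let $u=Y_1$, and let $\mu$ be the morphism $y_{j,i}\mapsto y_{j+1,i}\,u$. Induction gives $Y_{j+1}=u\,\mu(Y_j)$. So $u\,\mu(w)$ is an infix of $Y_{j+1}$ whenever $w$ is an infix of $Y_j$. For non-empty $w$, write $\mu(w)=\widehat w\,u$. The word $\widehat w$ is non-empty.

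We argue by induction on $j$, the case $j=0$ being trivial. Let $p=p_1\cdots p_\ell$, and let $F$ and $N$ describe its first step, with $N=\emptyset$ in the ordinary case. By induction, $Y_{j-1}$ contains a match, or an abelian match, of $p\setminus F$. Denote its factors by $w_i$, for the indices $i$ with $p_i\notin F$.

By Lemma 8 there is a labelling of $p\setminus N$ with values in $\{0,\dots,m\}$ and $\alpha<\omega$ on $F$. We can therefore choose $c_0,\dots,c_\ell\in\{0,\dots,m\}$ such that $(c_{i-1},c_i)=(\alpha(p_i),\omega(p_i))$ if $p_i\notin N$, and $c_{i-1}=c_i$ if $p_i\in N$. Define non-empty words
$$v_i=\begin{cases}u[c_{i-1},c_i)&\text{if }p_i\in F,\\[2pt] u[c_{i-1},m)\;\widehat{w_i}\;u[0,c_i)&\text{if }p_i\notin F.\end{cases}$$
Induction on $i$ shows that
$$u[0,c_0)\;v_1\cdots v_i\;u[c_i,m)\;=\;u\,\mu\Big(\prod_{r\le i,\ p_r\notin F}w_r\Big).$$
Hence $v_1\cdots v_\ell$ is an infix of $Y_j$.

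If $p_i\notin N$, the numbers $c_{i-1},c_i$ depend only on the variable $p_i$. If $p_i\in N$, then $v_i\equiv\mu(w_i)$. So $v_1\cdots v_\ell$ is a match, or an abelian match, of $p$. ∎

**Proposition 11.** *If $p$ has $n$ variables and finite depth $h\ge2$, then $f(p,k)\le E_{h-2}(k^{8n})$ for all $k\ge2$.*

*Proof.* Take $m=n$ and put $f_j=f(Y_j,k)$. Then $f_1=n$, and $f(p,k)\le f_h$ by Lemma 10.

Consider $nk^{f_j}+1$ consecutive blocks of length $f_j$, each followed by one extra letter. Some $n+1$ of the blocks are equal. Their common value contains a match of $Y_j$, so the whole word contains a match of $Y_{j+1}$. Thus
$$f_{j+1}\le(f_j+1)(nk^{f_j}+1).$$

In particular $f_2\le(n+1)^2k^n\le k^{3n}$. Put $B_2=k^{3n}$ and $B_{j+1}=2^{B_j^2}$. For $B\ge\max(8,n,k)$ we have $(B+1)(nk^B+1)\le B^{B+3}\le2^{B^2}$, so $f_j\le B_j$ for all $j\ge2$. Finally, $4B_{j+1}^2\le2^{4B_j^2}$ and $4B_2^2\le k^{8n}$. Hence $f_h\le4B_h^2\le E_{h-2}(k^{8n})$. ∎

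### 3.2 Counters encounter only patterns of small depth

**Definition 12.** An infinite word $W$ is an *$n$-counter* if there are positive integers $L_0\le L_1\le\cdots$ and $1=M_0\mid M_1\mid M_2\mid\cdots$ such that, for all $j\ge0$:

- (C1) any two occurrences in $W$ of a word of length at least $L_j$ start at positions congruent modulo $M_{j+1}$;
- (C2) $M_j$ divides $L_{j+1}$, and $nL_{j+1}<M_{j+1}$.

The next lemma is the main step. It marks positions at every scale, choosing the marks so that they miss the short variables of a given match.

**Lemma 13.** *Let $W$ be an $n$-counter and let $p$ have at most $n$ variables. Suppose $W$ contains a match of $p$ of total length less than $L_r$, in which all variables have length at least $L_0$. Then $h(p)\le r$.*

*Proof.* We choose sets $\mathbb Z=C_0\supseteq C_1\supseteq\cdots$, where $C_j$ is a residue class modulo $M_j$. Let $V_j$ be the set of variables having an occurrence that meets $C_j$. We maintain the invariant
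$$\text{every variable in }V_j\text{ has length at least }L_j. \tag{1}$$
It holds for $j=0$.

Suppose $C_j$ has been chosen. It is the union of $M_{j+1}/M_j$ classes modulo $M_{j+1}$. By (1) and (C1), all occurrences of a variable $x\in V_j$ are congruent modulo $M_{j+1}$. If $x$ has length less than $L_{j+1}$, its occurrences therefore meet at most $L_{j+1}/M_j$ of these classes. By (C2), some class is met by no such variable. Let $C_{j+1}$ be this class. Since $V_{j+1}\subseteq V_j$, the invariant holds for $j+1$.

Let $p^{(j)}$ be obtained from $p$ by erasing all variables outside $V_j$. Then $p^{(0)}=p$, and $p^{(r)}$ is empty by (1). It remains to show that $V_j\setminus V_{j+1}$ is acyclic in $p^{(j)}$.

For an integer $s$, let $s^*$ be the largest element of $C_{j+1}$ that is less than $s$. Let $\kappa(s)$ be the number of elements of $C_j$ strictly between $s^*$ and $s$. The function $\kappa$ has period $M_{j+1}$, and
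$$\kappa(e)-\kappa(s)=|C_j\cap[s,e)|\qquad\text{whenever }[s,e)\text{ misses }C_{j+1}. \tag{2}$$

For $x\in V_j$ with an occurrence $[s,e)$, put $\alpha(x)=\kappa(s)$ and $\omega(x)=\kappa(e)$. By periodicity, this does not depend on the occurrence. By (2), $\kappa$ does not change across an occurrence of a variable outside $V_j$. So $(\alpha,\omega)$ is a labelling of $p^{(j)}$. Again by (2), $\alpha(x)<\omega(x)$ for $x\in V_j\setminus V_{j+1}$. Lemma 8 completes the proof. ∎

### 3.3 An explicit counter

**Lemma 14.** *For $k\ge32n\log(4n)$ there is an $n$-counter over at most $k$ letters with $L_0=1$ and $L_r\ge E_{r-1}(k/(32n))$ for all $r\ge1$.*

*Proof.* Let $n'$ be the power of two with $n<n'\le2n$. Let $M_1$ be the largest power of two not exceeding $k/2$. For $j\ge1$ define
$$L_j=M_j/n',\qquad b_j=L_j/2^{j+1},\qquad M_{j+1}=2^{b_j}M_j .$$
Then $b_1>k/(32n)\ge\log(4n)\ge2$, and $b_{j+1}=b_j2^{b_j-1}\ge2^{b_j}$. So all these numbers are integral powers of two, and $L_r\ge b_r\ge E_{r-1}(k/(32n))$. Since $2^{b_j}\ge n'$, condition (C2) holds.

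Write each $i\ge1$ uniquely as $i=2^jt+2^{j-1}$ with $j\ge1$ and $t\ge0$. Let $\beta_i$ be bit number $t\bmod b_j$ of the integer $\lfloor i/M_j\rfloor$, where bit $0$ is the least significant. Put $\beta_0=0$. The letter of $W$ at position $i$ is
$$(i\bmod M_1,\ \beta_i).$$
This uses at most $2M_1\le k$ letters.

We prove (C1) by induction on $j$. For $j=0$, the first letter of a word determines its position modulo $M_1$.

Let $j\ge1$, and let a word of length at least $L_j$ occur at $s$ and at $s'$. By induction, $s\equiv s'\pmod{M_j}$. As $L_j\le M_j$, the first occurrence contains an interval of length $L_j/2=2^jb_j$ that lies within a single block $[BM_j,(B+1)M_j)$. The corresponding interval of the second occurrence lies at the same offset in a block $[B'M_j,(B'+1)M_j)$.

Each of the two intervals contains one position $2^jt+2^{j-1}$ for every residue of $t$ modulo $b_j$. Since $2^jb_j$ divides $M_j$, these positions correspond to each other. So $B$ and $B'$ agree in their lowest $b_j$ bits. Therefore $s-s'=(B-B')M_j$ is divisible by $M_{j+1}$. ∎

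*Proof of Theorem 2.* The upper bound is Proposition 11. Let $W$ be the counter of Lemma 14. If $h$ is finite, Lemma 13 shows that the prefix of $W$ of length $L_{h-1}-1$ avoids $p$. Hence $f(p,k)\ge L_{h-1}\ge E_{h-2}(k/(32n))$. If $h=\infty$, all of $W$ avoids $p$. ∎

We also obtain the number of words avoiding $p$. This is the order of the free $k$-generated semigroup in the variety defined by $p=0$.

**Corollary 15.** *For a fixed pattern $p$ of finite depth $h\ge2$, the number of words over $k$ letters that avoid $p$ is $E_{h-1}(k^{\Theta(1)})$.*

*Proof.* There are at most $k^{f(p,k)}$ such words. Conversely, if a word $w$ over $\lfloor k/2\rfloor$ letters avoids $p$, so do the $2^{|w|}$ words obtained by attaching a bit to each of its letters. Now apply Theorem 2. ∎

## 4 Reduction to the binary alphabet

A binary encoding of a counter is again a counter, with a larger value of $L_0$.

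*Proof of Theorem 3.* Let $p$ have $n$ variables. Reading blocks of $L$ letters as single letters gives
$$f_L(p,k)\le L\cdot f(p,k^L)\le L\cdot E_{h-2}(k^{8nL})\le E_{h-1}(O(L)).$$

For the lower bound it suffices to treat $k=2$. Let $L$ be large, and put $l=\lfloor L/4\rfloor-2$ and $\lambda=2l+4$, so that $2\lambda\le L$. Lemma 14 gives a $2n$-counter $W$ over the alphabet $\{0,1\}^l$, with parameters $L_j$ and $M_j$. Replace each letter $\gamma_1\cdots\gamma_l$ by the block
$$111\,0\,\gamma_1\,0\,\gamma_2\,0\cdots\gamma_l\,0$$
of length $\lambda$, and call the resulting binary word $W'$. The infix $111$ occurs in $W'$ exactly at the beginnings of blocks.

We claim that $W'$ is an $n$-counter with $L'_j=2\lambda L_j$ for $j\ge0$ and $M'_j=\lambda M_j$ for $j\ge1$. Condition (C2) is inherited from $W$. An infix of length at least $2\lambda L_j$ contains at least $2L_j-1\ge L_j$ complete blocks. It thus determines its position modulo $\lambda$. By (C1) for $W$, it then determines its position modulo $\lambda M_{j+1}$. This proves the claim.

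Since $L'_0=2\lambda\le L$, Lemma 13 gives
$$f_L(p,2)\ \ge\ L'_{h-1}\ \ge\ E_{h-2}\big(2^l/(64n)\big)\ \ge\ E_{h-1}(L/5)$$
for large $L$. ∎

## 5 Avoiding patterns in the abelian sense

A Parikh vector cannot always determine a position. For example, an infix covering a whole number of periods of a periodic word has the same Parikh vector wherever it starts. We build a word in which this is, at every scale, the only exception. The exception corresponds to the set $N$ in an abelian step.

### 5.1 Abelian counters

Fix integers $G\ge2$ and $t\ge2$, and put $T=3t$. The symbols $b_j$ get a new meaning in this section. For $j\ge1$ define
$$b_1=8G^2,\qquad b_{j+1}=b_j^{\,t-1},\qquad Q_j=b_j^{\,t},$$
$$U_0=1,\qquad U_1=8Gb_1T,\qquad U_{j+1}=8Gb_{j+1}U_j,\qquad Q_0=GU_1 .$$
Since $b_j\ge8G^2$, we have
$$U_{j+1}/U_j\le Q_j/G\quad(j\ge0),\qquad\qquad \log U_r\ge(t-1)^{r-1}\quad(r\ge1). \tag{3}$$

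**Lemma 16.** *There is an infinite word $W$ over at most $576G^4t$ letters with the following property. For every $j\ge0$ and every set $S$ of fewer than $G$ positions, there is a function of the form $\kappa(s)=\lfloor(s+\mathrm{const})/U_j\rfloor$ such that, whenever $s,e,s',e'\in S$ and $W[s,e)\equiv W[s',e')$, one of the following holds modulo $Q_j$:*

- (i) $\kappa(s)\equiv\kappa(s')$ *and* $\kappa(e)\equiv\kappa(e')$;
- (ii) $\kappa(s)\equiv\kappa(e)$ *and* $\kappa(s')\equiv\kappa(e')$.

*Proof.* **The layout.** For $j\ge1$, a *cell of order $j$* is an interval $[MU_j,(M+1)U_j)$ with $M\ge0$. Cut it into $2G$ equal *slots*. For each $\gamma\in\{1,\dots,G\}$, one slot is the *own slot* of $\gamma$ and another is the *relay slot* of $\gamma$. The arrangement is the same in all cells.

Cut each slot into $4b_j$ equal *parts*. A part is a cell of order $j-1$ if $j\ge2$, and a run of $T$ positions if $j=1$. The *track* of a position is its residue modulo $T$.

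A position is *$(j,\gamma)$-active* if it lies in the own slot of $\gamma$ at order $j$, and in the relay slot of $\gamma$ at all orders $1,\dots,j-1$. Each position is active for at most one pair $(j,\gamma)$. Put $\Lambda_j=\prod_{i=1}^j4b_i$, with $\Lambda_0=1$. Each part of an own slot of $\gamma$ at order $j$ contains exactly $\Lambda_{j-1}$ positions of each track that are $(j,\gamma)$-active.

**The letters.** For $M\ge0$, let $r=M\bmod Q_j$. Write $r$ with $t$ digits and $r^2$ with $2t$ digits, both in base $b_j$. Call these $T$ digits $c_{j,0}(M),\dots,c_{j,T-1}(M)$.

Consider cell number $M$ of order $j$, an index $\gamma$ and a track $\tau$. Put $\Delta=c_{j,\tau}(M+1)-c_{j,\tau}(M)$. Give the *value* $\operatorname{sign}(\Delta)$ to the $(j,\gamma)$-active positions of track $\tau$ in the first $|\Delta|$ parts of the own slot of $\gamma$. All positions that get no value in this way have value $0$.

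The letter of $W$ at position $i$ consists of $i\bmod Q_0$ and the value of $i$. There are at most $3Q_0=576G^4t$ letters.

**The case $j=0$.** Take $\kappa(s)=s$. If $Q_0$ divides $e-s$, then (ii) holds. Otherwise, the residues modulo $Q_0$ that occur most often in $[s,e)$ form a proper cyclic interval starting at $s$. So the Parikh vector determines $s$ modulo $Q_0$, and (i) holds.

**The case $j\ge1$.** As $|S|<G$, there is an index $\gamma$ such that no element of $S$ lies in either slot of $\gamma$ at order $j$. Let $\kappa(s)$ be the number of own slots of $\gamma$ at order $j$ that are contained in $[0,s)$. This function has the required form.

Fix a track $\tau$. Let $\varphi_i(s)$ be the sum of the values of the $(i,\gamma)$-active positions of track $\tau$ in $[0,s)$. We use three facts.

(a) For all $i$ and $s$, we have $0\le\varphi_i(s)<\Lambda_i/4$. Indeed, across cell number $M$ of order $i$, the function $\varphi_i$ moves monotonically from $\Lambda_{i-1}c_{i,\tau}(M)$ to $\Lambda_{i-1}c_{i,\tau}(M+1)$.

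(b) For $s\in S$, we have $\varphi_j(s)=\Lambda_{j-1}c_{j,\tau}(\kappa(s))$. This holds because $s$ lies in no own slot of $\gamma$ at order $j$.

(c) For $s\in S$ and $i>j$, the number $\varphi_i(s)$ is divisible by $\Lambda_j$. To see this, note that a cell of order $j$ contains either no $(i,\gamma)$-active position of track $\tau$ or exactly $\Lambda_j$ of them. In the latter case they all have the same value and lie in the relay slot of $\gamma$. As $s$ is not in that slot, either all or none of them precede $s$.

Now let $W[s,e)\equiv W[s',e')$ with all four endpoints in $S$, and put
$$\delta_i=\varphi_i(e)-\varphi_i(s)-\varphi_i(e')+\varphi_i(s').$$
A letter determines the track of its position, its slot at order $1$, and its value. Hence the Parikh vector of $W[s,e)$ determines $\sum_i(\varphi_i(e)-\varphi_i(s))$, and so $\sum_i\delta_i=0$.

By (a), $|\delta_i|<\Lambda_i/2$. Since $\Lambda_i\ge2\Lambda_{i-1}$, this gives $\sum_{i\le q}|\delta_i|<\Lambda_q$ for every $q\ge0$. By (c), $\sum_{i\le j}\delta_i$ is divisible by $\Lambda_j$, so it is zero. Therefore $|\delta_j|<\Lambda_{j-1}$, and (b) forces $\delta_j=0$.

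This holds for every track. Let $r_1,r_2,r_3,r_4\in[0,Q_j)$ be the residues of $\kappa(s),\kappa(e),\kappa(s'),\kappa(e')$. Adding up the digit equations with their place values, we get the integer equations
$$r_2-r_1=r_4-r_3,\qquad r_2^2-r_1^2=r_4^2-r_3^2 .$$
If $r_1=r_2$, then (ii) holds. Otherwise $r_1+r_2=r_3+r_4$, and (i) holds. ∎

By (3), each function $\kappa$ in the lemma satisfies
$$e-s\ge U_j\ \Rightarrow\ \kappa(e)-\kappa(s)\ge1,\qquad\qquad e-s<U_{j+1}\ \Rightarrow\ \kappa(e)-\kappa(s)\le Q_j/G. \tag{4}$$

### 5.2 The lower bounds

**Lemma 17.** *Let $G=|p|+2$. If the word $W$ of Lemma 16 contains an abelian match of $p$ of length less than $U_r$, then $a(p)\le r$.*

*Proof.* Let $S$ consist of the $|p|+1$ endpoints of the occurrences of variables. For $0\le j<r$, let $\kappa_j$ be given by Lemma 16.

Call a variable *neutral at order $j$* if it has an occurrence $[s,e)$ with $\kappa_j(s)\equiv\kappa_j(e)\pmod{Q_j}$. By Lemma 16, this then holds for all its occurrences. For a variable that is not neutral, the pair $(\kappa_j(s),\kappa_j(e))$ modulo $Q_j$ is the same for all occurrences.

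By (4), a variable whose length lies in $[U_j,U_{j+1})$ is not neutral at order $j$. So each variable $x$ has a largest order $\nu(x)<r$ at which it is not neutral, and its length is less than $U_{\nu(x)+1}$.

Let $p^{(j)}$ be obtained from $p$ by keeping the variables with $\nu\ge j$. Let $F_j$ be the set of variables with $\nu=j$. Let $N_j$ be the set of variables of $p^{(j)}$ that are neutral at order $j$.

The variables with $\nu<j$ are also neutral at order $j$. So $p^{(j)}\setminus N_j$ is $p$ with exactly the neutral variables of order $j$ erased. The pairs $(\kappa_j(s),\kappa_j(e))$ therefore form a labelling of $p^{(j)}\setminus N_j$ modulo $Q_j$.

For a variable in $F_j$, the difference $\kappa_j(e)-\kappa_j(s)$ is positive, and by (4) it is at most $Q_j/G$. Since $p$ has fewer than $G$ variables, Lemma 8 shows that $F_j$ is acyclic in $p^{(j)}\setminus N_j$. Thus $p=p^{(0)},p^{(1)},\dots,p^{(r)}=\varepsilon$ is a sequence of abelian steps. ∎

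*Lower bound in Theorem 4.* Take $G=|p|+2$ and $t=\lfloor k/(576G^4)\rfloor$. Since $k\ge2D$, we have $t\ge4$ and $t-1\ge k/D$. If $a$ is finite, Lemma 17 gives $g(p,k)\ge U_{a-1}$, and (3) gives the stated bound. If $a=\infty$, then $W$ avoids $p$ in the abelian sense. ∎

*Lower bound in Theorem 5.* Take $c=10^{-7}$. The bound is trivial for $k<10^7$. For larger $k$, take $G=5$ and $t=\lfloor k/360000\rfloor$, so that $t-1\ge ck$.

We show by induction that every abelian match of $Z_{j+1}$ in $W$ has length at least $U_j$. This is clear for $j=0$. An abelian match of $Z_{j+2}$ begins and ends with abelian matches $W[s,e)\equiv W[s',e')$ of $Z_{j+1}$, where $s+U_j\le e<s'$.

Suppose its length were less than $U_{j+1}$. Apply Lemma 16 at order $j$ to $S=\{s,e,s',e'\}$. By (4), both $\kappa(e)-\kappa(s)$ and $\kappa(s')-\kappa(s)$ lie strictly between $0$ and $Q_j$. This excludes both (i) and (ii), a contradiction.

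Hence $g(Z_n,k)\ge U_{n-1}\ge2^{(ck)^{n-2}}$. ∎

### 5.3 The upper bounds

Consider the patterns $Y_j$ with parameter $m$, and let $k\ge2$. Define $A_1=m$, $S_1=k^m$, and
$$A_{j+1}=(A_j+1)(mS_j+1),\qquad S_{j+1}=S_j\binom{A_{j+1}+k}{k}^{m}.$$

Call an abelian match of $Y_j$ *short* if the variables $y_{1,i}$ have length one and, for $2\le q\le j$, the variables $y_{q,i}$ have length at most $A_q$. The *signature* of a match lists the Parikh vectors of its variables. Short matches of $Y_j$ have at most $S_j$ signatures.

Every word of length $A_j$ contains a short abelian match of $Y_j$. This is clear for $j=1$. For the induction step, cut a word of length $A_{j+1}$ into $mS_j+1$ blocks of length $A_j$, each followed by one letter. Some $m+1$ blocks contain short matches with the same signature. Together with the gaps between them, these form a short abelian match of $Y_{j+1}$.

For $j\ge2$ we have $mS_{j-1}\le A_j$, and hence
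$$A_{j+1}\le(A_j+1)\big(A_j(A_j+1)^{km}+1\big)\le(A_j+1)^{km+2}\le A_j^{4km}. \tag{5}$$

*Upper bound in Theorem 4.* Take $m=n$. By Lemma 10, $g(p,k)\le A_a$. We have $A_2=(n+1)(nk^n+1)\le k^{3n}$. So (5) gives $\log A_a\le(4nk)^{a-2}\cdot3n\log k$. ∎

*Upper bound in Theorem 5.* Take $m=1$, so that $Y_n=Z_n$. Then $A_2=2k+2$ and $S_2\le k\,2^{3k+2}$. Hence $A_3\le(2k+3)k\,2^{3k+3}\le2^{7k}$. By (5), $\log A_n\le7k(4k)^{n-3}\le(7k)^{n-2}$. ∎

## 6 The complexity of computing the depth

By Theorems 2 and 4 and their upper-bound proofs, a pattern is unavoidable exactly when $h(p)<\infty$, and unavoidable in the abelian sense exactly when $a(p)<\infty$. A sequence of at most $n$ steps certifies either property. So both problems are in NP, and it remains to prove the hardness statement.

*Proof of Theorem 6.* We reduce from the following NP-complete problem [10]. Given a family $\mathcal C$ of subsets of $\{1,\dots,m\}$, is there a set $I$ that meets each member of $\mathcal C$ in exactly one element? Call such a set a *solution*.

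Take variables $z$, $v$, $d$, and $x_i,d_i$ for $1\le i\le m$. For $C\in\mathcal C$, let $[C]$ be the word of length $m$ whose $i$-th letter is $x_i$ if $i\in C$ and $d_i$ otherwise. Consider the following *fragments*:
$$\begin{array}{ll}
zvz,\qquad d_1\cdots d_m\,d\,z,\qquad d_1\cdots d_m\,d\,v,&\\[2pt]
z\,d_1\cdots d_{i-1}\,x_i,\qquad x_i\,d_{i+1}\cdots d_m\,d\,z&\quad(1\le i\le m),\\[2pt]
z\,[C]\,d\,z&\quad(C\in\mathcal C).
\end{array}$$
Let $p$ be their concatenation, with a fresh *separator* variable between any two consecutive fragments. This pattern can be built in polynomial time.

**If there is a solution $I$, then $h(p)\le5$.** Each separator occurs only once. So any labelling that is consistent within the fragments extends to the separators. We list five steps and justify them by Lemma 8, writing labels as pairs $(\alpha,\omega)$.

1. Erase all $d_i$, and all $x_i$ with $i\notin I$. Label $x_i$ and $d_i$ by $(i-1,i)$, label $d$ by $(m,0)$, and label $z$ and $v$ by $(0,0)$. The fragments now have the forms $zvz$, $dz$, $dv$, $z$, $zx_i$, $x_idz$ and $zx_idz$.
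2. Erase $d$. Label $d$ by $(0,1)$, the $x_i$ by $(1,0)$, and $z$ and $v$ by $(1,1)$. The fragments now have the forms $zvz$, $z$, $v$, $zx_i$, $x_iz$ and $zx_iz$.
3. Erase $z$. Label $z$ by $(0,1)$, and $v$ and the $x_i$ by $(1,0)$. Each fragment now has at most one letter.
4. Erase $v$ and the remaining $x_i$, all labelled $(0,1)$.
5. Erase the separators, which are pairwise distinct.

**If $a(p)<\infty$, then there is a solution.** Consider the abelian step that erases $z$. Let $V$ be the set of variables present before this step and not in its set $N$. Let $q$ be obtained from $p$ by keeping only the variables in $V$. Then $z\in V$, and $z$ is not a loop of $G(q)$. That is, $z^+\not\sim z^-$.

We have $v\in V$, since otherwise $zz$ would be an infix of $q$. Hence $z^+\sim v^-$.

Suppose some letter of $d_1\cdots d_md$ belongs to $V$, and let $y$ be the last such letter. Then $yz$ and $yv$ are infixes of $q$, which gives $z^-\sim y^+\sim v^-\sim z^+$. This is impossible, so none of these letters is in $V$.

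Put $I=\{i: x_i\in V\}$. For $i\in I$, both $zx_i$ and $x_iz$ are infixes of $q$. Thus $x_i^-\sim z^+$ and $x_i^+\sim z^-$.

Now take $C\in\mathcal C$ and consider the fragment $z[C]dz$. If $C\cap I$ were empty, $q$ would contain $zz$. If $C\cap I$ had two or more elements, $q$ would contain some $x_ix_j$ with $i,j\in I$, giving $z^-\sim x_i^+\sim x_j^-\sim z^+$. Both are impossible, so $I$ is a solution.

Since $a(p)\le h(p)$, the two implications prove the theorem. ∎

## 7 Conclusion

The depth of a pattern determines the tower height of $f(p,k)$. The abelian depth determines $\log g(p,k)$ up to a factor $O(\log k)$. In both settings, a family of explicit words that depends only on the size of the pattern and of the alphabet attains these growth rates.

We have not determined the polynomial at the top of the tower. Already for depth two, it would be interesting to know whether $\log f(p,k)/\log k$ always converges. We also do not know for which patterns the factor $\log k$ in Theorem 4 is needed, or the best constants in Theorem 5. On the algorithmic side, depth at most two can be recognized in polynomial time, and recognizing depth at most five is NP-complete. Our results leave depths three and four open.

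Finally, Carayol and Göller were motivated by the role of $f(Z_n,k)$ in complexity bounds for the equivalence of deterministic pushdown automata. Theorem 2 tells exactly how many exponentials are spent by forcing any given pattern. It gives no new bound for the equivalence problem itself.

## References

[1] K. A. Baker, G. F. McNulty, W. Taylor. Growth problems for avoidable words. *Theoret. Comput. Sci.* 69 (1989), 319–345.

[2] D. R. Bean, A. Ehrenfeucht, G. F. McNulty. Avoidable patterns in strings of symbols. *Pacific J. Math.* 85 (1979), 261–294.

[3] A. Carayol, S. Göller. On long words avoiding Zimin patterns. arXiv:1902.05540.

[4] D. Conlon, J. Fox, B. Sudakov. Tower-type bounds for unavoidable patterns in words. arXiv:1704.03479.

[5] J. Cooper, D. Rorabaugh. Bounds on Zimin word avoidance. *Congr. Numer.* 222 (2014), 87–95.

[6] J. D. Currie. Pattern avoidance: themes and variations. *Theoret. Comput. Sci.* 339 (2005), 7–18.

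[7] J. D. Currie, V. Linek. Avoiding patterns in the abelian sense. *Canad. J. Math.* 53 (2001), 696–714.

[8] P. Erdős, P. Turán. On a problem of Sidon in additive number theory, and on some related problems. *J. London Math. Soc.* 16 (1941), 212–215.

[9] M. Gruznov. Binary words avoiding the fourth Zimin pattern: the exact threshold $f(4,2)=18615$. arXiv:2612.15624.

[10] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972, 85–103.

[11] W. Rytter, A. M. Shur. On searching Zimin patterns. arXiv:1409.8235.

[12] P. Sauer. The complexity of unavoidable word patterns. arXiv:1901.07431.

[13] L. J. Stockmeyer. *The complexity of decision problems in automata theory and logic.* PhD thesis, MIT, 1974.

[14] J. Tao. Pattern occurrence statistics and applications to the Ramsey theory of unavoidable patterns. arXiv:1406.0450.

[15] A. I. Zimin. Blocking sets of terms. *Math. USSR-Sb.* 47 (1984), 353–364.
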